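\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\big[\!\!\big[#1\big]\!\!\big]}

\begin{document}

\title{Number of Distinct Sites Visited by a Planar Random Walk with Arbitrary Internal States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvoretzky and Erd\H{o}s proved that the planar simple random walk visits about $\pi n/\log n$ sites in $n$ steps. N\'andori extended their strong law to walks with finitely many internal states. We allow an arbitrary stationary ergodic chain of internal states, and assume neither mixing nor a local limit theorem. Let the steps be square integrable, with nonsingular limiting covariance $\sigma$. If the walk is reversible, or if its conditional mean displacement is $O(n^\alpha)$ with $\alpha<1/2$, then the number of visited sites is asymptotic to $2\pi\theta\sqrt{\det\sigma}\,n/\log n$, almost surely and in mean. Here $\theta>0$ is the density of the set of sites that are ever visited. The result covers ergodic lattice martingales, random conductances under first moment conditions, and the tagged particle in symmetric exclusion. An example with countably many states shows that the invariance principle alone is not sufficient.
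\end{abstract}

\section{Introduction}

Random walks with internal states (RWwIS) were proposed by Sinai as models of the Lorentz process. For a finite set of states, Kr\'amli and Sz\'asz \cite{KSz} proved a local limit theorem. N\'andori \cite{N} refined it and deduced the Dvoretzky--Erd\H{o}s laws \cite{DE} for the number of visited sites. He left open whether the resemblance to the simple random walk persists when the set of states is infinite. This question is very general. With the past as internal state, every walk with stationary steps is a RWwIS. With the environment seen from the particle as internal state, so are walks in random media and tagged particles. In the transient case the strong law is a consequence of the ergodic theorem, by the argument of Kesten, Spitzer and Whitman \cite[Section 4]{Sp}. We treat the plane, where that argument only gives $o(n)$.

\begin{definition}
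Let $E$ be a standard Borel space. A planar RWwIS is a Markov chain $(\eta_n,\eps_n)$ on $\Z^2\times E$ such that, with $\zeta_n=\eta_n-\eta_{n-1}$, the conditional law of $(\zeta_{n+1},\eps_{n+1})$ given the past depends on $\eps_n$ only.
\end{definition}

We take $\eta_0=0$, write $Q$ for the transition operator of $(\eps_n)$, and write $\|\cdot\|$ for the $L^2$ norm. Our basic assumptions are:
\begin{enumerate}
\item[(i)] $\eps_0$ has law $\mu$, an ergodic stationary probability measure of $Q$;
\item[(ii)] $\|\zeta_1\|<\infty$, and at least one of the following holds:
\begin{enumerate}
\item[(R)] $(\eps_0,\zeta_1,\eps_1)$ and $(\eps_1,-\zeta_1,\eps_0)$ have the same law,
\item[(M)] $\|\E(\eta_n|\eps_0)\|=O(n^\alpha)$ for some $0<\alpha<1/2$;
\end{enumerate}
\item[(iii)] the matrix $\sigma=\lim \E(\eta_n\eta_n^T)/n$ is nonsingular.
\end{enumerate}
These are standard hypotheses for the central limit theorem. In both cases $\eta_n=M_n+R_n$, where $M$ is a martingale with stationary square integrable differences $d_n$, and $\|R_n\|=o(\sqrt n)$. In particular $\sigma$ exists. In case (R) this is due to Kipnis and Varadhan \cite{KV} (see also \cite{DFGW}), and the invariance principle holds for every initial law absolutely continuous with respect to $\mu$. In case (M) it is due to Maxwell and Woodroofe \cite{MW}, who show that $\|R_n\|=O(n^\alpha)$.

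Let $L_2(n)=\#\{\eta_0,\dots,\eta_n\}$, $E_2(n)=\E L_2(n)$ and $\gamma(n)=\PP(\eta_1\ne0,\dots,\eta_n\ne0)$. Our main result, Theorem \ref{main}, states that under (i)--(iii)
\[
\frac{\log n}{n}\,L_2(n)\longrightarrow 2\pi\theta\sqrt{\det\sigma}\qquad\text{almost surely and in }L^1,
\]
where $\theta\in(0,1]$ is the density of the set $\{\eta_t:t\ge0\}$. Call the walk \emph{irreducible} if for every $x\in\Z^2$ and all $A,B\subset E$ of positive measure there is an $n$ with $\PP(\eps_0\in A,\eta_n=x,\eps_n\in B)>0$. For such walks $\theta=1$, and we also obtain the exponential law of Erd\H{o}s and Taylor \cite{ET} for the number of returns (Theorem \ref{mult}).

For independent steps the strong law is due to Dvoretzky and Erd\H{o}s, and to Jain and Pruitt \cite{JP}. N\'andori proved it for finite $E$ under a fourth moment condition, and P\`ene \cite{Pene} proved it for the Lorentz process with finite horizon. These two proofs rest on a local limit theorem with remainder term, obtained from a spectral gap. Okamura \cite{Ok} treats graphs that satisfy a uniform condition. Qin \cite{Qin} recently treated a balanced excited walk, using the potential generated by the visited set. For random conductances, the related asymptotics of the Green function are proved in \cite{ADS} under moment conditions that guarantee a local limit theorem. As discussed there, the pointwise local limit theorem may fail under first moment conditions. For general stationary walks, Conze \cite{Conze} and Schmidt \cite{Schmidt} showed that the central limit theorem implies recurrence, that is, $L_2(n)=o(n)$.

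Under (i)--(iii) there is no rate in the central limit theorem, and we never estimate a return probability. Instead, we compare the walk on time scale $2^j$ with a Gaussian whose covariance is read off from the recent past. The errors of this comparison are square summable in $j$. They enter the renewal equation multiplied by the oscillation of the visited set on the same scale, which is square summable as well.

Section \ref{prel} contains the Gaussian comparison, and Section \ref{ren} the renewal equation. The latter ignores a small proportion of the times. Since only about $n/\log n$ times produce new sites, the ignored times need a separate estimate, which is given in Section \ref{rare}. The two theorems are proved in Sections \ref{lln} and \ref{secmult}. Section \ref{ex} gives the applications and the counterexample, and Section \ref{fin} lists what remains open.

\section{Preliminaries}\label{prel}

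We extend $(\zeta_t,\eps_t)$ to a stationary ergodic sequence indexed by $\Z$, with natural filtration $\F_t$. If $Z$ is a function of this sequence, $Z(t)$ denotes the same function of the sequence shifted by $t$.

Two conventions are used in the proofs. First, \emph{in case (R) we suppose that the steps are bounded}. This restriction is removed at the end of Section \ref{lln}. Second, we apply the map $\sigma^{-1/2}$ to the walk, so that its covariance becomes $I$. The \emph{cell} of a site $x$ is the image of $x+[0,1)^2$ under this map, and its area is $\kappa=(\det\sigma)^{-1/2}$.

We put $T_j=2^j$. The Euclidean norm of a vector or matrix is $|z|$, and $\cut{z}=\min(1,|z|^2)$. Thus $\cut z\le|z|$ and $\cut{z+z'}\le2\cut z+2\cut{z'}$. The centered Gaussian density with covariance $V$ is $g_V$, and $P_Vf=g_V*f$.

\subsection{Martingale approximation}

We need a different martingale on each scale, together with control of how its conditional covariance changes with the scale.

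\begin{lemma}\label{mart}
For each $j\ge0$ there are stationary martingale differences $d^j_t$, with partial sums $M^j_n$ and $a_j=\E(d^j_1(d^j_1)^T|\F_0)$, and an integrable $\F_0$-measurable symmetric matrix $b_j$, such that $\E b_j\to I$ and the following four quantities are summable in $j$:
\[
\E|b_{j+1}-b_j|,\qquad T_j^{-1}\E|d_1^j|^4,\qquad
\max_{n\le T_j}\E\cut{T_j^{-1/2}(\eta_n-M^j_n)},
\]
\[
\max_{n\le T_j}\E\cut{T_j^{-1}{\textstyle\sum_{t=0}^{n-1}}(a_j(t)-b_j(t))}.
\]
\end{lemma}

\begin{proof}
\emph{Case (M).} Put $\hat d_t=d_t1\{|d_t|^2\le T_j\}$, $d^j_t=\hat d_t-\E(\hat d_t|\F_{t-1})$ and $b_j=\E(\hat d_1\hat d_1^T|\F_0)$. The $b_j$ increase to a matrix of mean $I$. Since $d_1\in L^2$, both $T_j^{-1}\E|\hat d_1|^4$ and $s_j=\sqrt{T_j}\,\E|d_1-\hat d_1|$ are summable. Moreover $\E|a_j-b_j|=\E|\E(\hat d_1|\F_0)|^2\le s_j$, and $\E|M_n-M_n^j|\le2s_j\sqrt{T_j}$ for $n\le T_j$. Together with $\|R_n\|=O(n^\alpha)$, this proves the lemma.

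\emph{Case (R).} All objects below are linear or quadratic in the steps. By polarization we may therefore replace the walk by its projection to a line. Let $|\zeta_1|\le K$ and $v(\eps_0)=\E(\zeta_1|\eps_0)$. For a function $\phi$ on $E$ write $\nabla\phi=\phi(\eps_1)-\phi(\eps_0)$ and $\overline\phi=(\phi(\eps_0)+\phi(\eps_1))/2$.

By (R), $Q$ is self-adjoint and $\langle v,\phi\rangle=-\frac12\E(\zeta_1\nabla\phi)$. Hence $\langle v,\phi\rangle^2\le\frac12K^2\langle\phi,(1-Q)\phi\rangle$, so the spectral measure $\varrho$ of $v$ for $1-Q$ satisfies $\int x^{-1}d\varrho<\infty$. As in \cite{KV}, put $\lambda_j=1/T_j$ and $u_j=(\lambda_j+1-Q)^{-1}v$. Then $|\lambda_ju_j|\le K$ and
\begin{equation}\label{usum}
\sum_j\frac{\|u_j\|^2}{T_j}=\int\sum_j\frac{\lambda_j}{(\lambda_j+x)^2}\,d\varrho(x)<\infty .
\end{equation}
Let $z^j_t=\zeta_t+u_j(\eps_t)-u_j(\eps_{t-1})$. We have $\E(z_1^j|\F_0)=\lambda_ju_j(\eps_0)$, and we set $d^j_t=z^j_t-\lambda_ju_j(\eps_{t-1})$. Then $\|\eta_n-M^j_n\|\le3\|u_j\|$ for $n\le T_j$. This bounds the third quantity, and shows that $\E a_j$ tends to the limiting variance.

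Next we prove some fourth order estimates. Let $u=u_i$, $z=z_1^i$, and let $u'$ be any of the $u_j$. By (R), $\E(z\nabla\phi)=-2\lambda_i\langle u,\phi\rangle$, which is nonpositive for $\phi=u^3$ and for $\phi=uu'^2$. We have $\nabla(u^3)=r\nabla u=r(z-\zeta_1)$ with $\overline{u^2}\le r\le3\overline{u^2}$. So the first choice gives $\E(rz^2)\le\E(rz\zeta_1)$, whence $\E(rz^2)\le K^2\E r$. Since $(\nabla u)^2\le4\overline{u^2}$, we obtain
\begin{equation}\label{fourth}
\E(\overline{u^2}z^2)+\E(\overline{u^2}(\nabla u)^2)+\E(\nabla u)^4\le C\|u\|^2 .
\end{equation}
Thus $\E(z_1^j)^4\le C(1+\|u_j\|^2)$, which bounds the second quantity. For the second choice, $\nabla(uu'^2)=\overline{u'^2}(z-\zeta_1)+2\overline u\,\overline{u'}\nabla u'$ gives
\[
\E(\overline{u'^2}z^2)\le\E(\overline{u'^2}z\zeta_1)+2\|\overline uz\|\,\|\overline{u'}\nabla u'\|.
\]
By (\ref{fourth}) and $z\zeta_1\le(z^2+K^2)/2$, it follows that
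\begin{equation}\label{mixed}
\E(\overline{u'^2}z^2)\le C(\|u\|^2+\|u'\|^2).
\end{equation}

Now put $h=u_{j+1}-u_j$, $G=\lambda_ju_j+\lambda_{j+1}u_{j+1}$ and $y_t=z_t^j+z_t^{j+1}$. With $h_t=h(\eps_t)$ and $G_t=G(\eps_t)$,
\[
(z^{j+1}_t)^2-(z^j_t)^2=h_t(y_t+G_t)-h_{t-1}(y_t-G_{t-1})-h_tG_t-h_{t-1}G_{t-1}.
\]
The second term on the right is a martingale difference. By (R), the first is a reverse martingale difference. By (\ref{mixed}) and Jensen's inequality, each of the four terms has norm at most $C(\|u_j\|+\|u_{j+1}\|)$. Define $p_j=-2h_0G_0$ and $b_j=\E((z_1^0)^2|\F_0)+\sum_{i<j}p_i$. Then $\sum\E|p_j|<\infty$ by (\ref{usum}). Summing the last identity over times and scales, and using orthogonality in time, we get
\[
\Big\|\sum_{t=0}^{n-1}\big((z^j_{t+1})^2-b_j(t)\big)\Big\|\le C\sqrt{T_j}\Big(1+\sum_{i\le j}\|u_i\|\Big),\qquad n\le T_j .
\]
The same bound holds with $a_j$ in place of $b_j$, because $a_j=\E((z^j_1)^2|\F_0)-\lambda_j^2u_j(\eps_0)^2$ and $\|(z_1^j)^2\|\le C(1+\|u_j\|)$. The right side divided by $T_j$ is square summable, by (\ref{usum}) and Young's convolution inequality. This bounds the fourth quantity and gives $\E b_j-\E a_j\to0$.
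\end{proof}

\subsection{Central limit theorem with remainder term}

For probability densities $\nu,\nu_0$ let $\Hel(\nu,\nu_0)^2=\int(\sqrt\nu-\sqrt{\nu_0})^2$, and write $\nu F=\int F\nu$. Since $\nu-\nu_0=2\sqrt{\nu_0}(\sqrt\nu-\sqrt{\nu_0})+(\sqrt\nu-\sqrt{\nu_0})^2$,
\begin{equation}\label{hel}
|\nu F-\nu_0F|\le2\Hel(\nu,\nu_0)\sqrt{\nu_0F^2}+\Hel(\nu,\nu_0)^2\qquad\text{if }|F|\le1 .
\end{equation}
The next lemma uses Lindeberg's method with a completed variance, as in \cite{Bolt}.

\begin{lemma}\label{lind}
Let $D_1,\dots,D_n$ be planar martingale differences with conditional covariances $A_1,\dots,A_n$, and let $Z$ be a random vector. Let $0\le U\le2I$ and $I/4\le V\le I$ be nonrandom matrices. Then $\nu=\E g_V(\cdot-Z)$ satisfies
\[
\Hel(\nu,g_{U+V})^2\le C\Big(\sum\E|D_t|^4+\E\cut{Z-{\textstyle\sum} D_t}+\E\cut{U-{\textstyle\sum} A_t}\Big).
\]
\end{lemma}

\begin{proof}
Replace $D_t$ by $0$ whenever $A_1+\dots+A_t\le U+I/8$ fails. This rule is predictable. It has an effect only if $|U-\sum A_t|>1/8$, so it increases the right side by at most a constant factor. Now $C_t=U+V-\sum_{s\le t}A_s$ lies between $I/8$ and $3I$. Put $S_t=\sum_{s\le t}D_s$.

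For covariances in this range, $\Hel(g_B(\cdot-x),g_{B'}(\cdot-x'))^2\le C(\cut{x-x'}+\cut{B-B'})$. Since $\Hel^2$ is jointly convex, it suffices to show that $\Hel(\nu_1,\nu_0)^2\le C\Lambda$, where
\[
\nu_1=\E g_{C_n}(\cdot-S_n),\qquad \nu_0=g_{C_0},\qquad\Lambda=\sum\E|D_t|^4 .
\]

Let $|F|\le1$, $\Phi_t=P_{C_t}F(S_t)$ and $\Psi_t=P_{C_t}(F^2)(S_t)$. By Cauchy--Schwarz, the derivatives of order at most four of $P_BF$ and of $P_B(F^2)$ are bounded pointwise by $C\sqrt{P_B(F^2)}\le C$. Expand $\Phi_t$ around $(S_{t-1},C_{t-1})$ and take the conditional expectation. The terms linear in $D_t$ vanish. The term quadratic in $D_t$ cancels the term linear in $A_t$, by the heat equation. Hence
\[
|\E(\Phi_t-\Phi_{t-1}|\F_{t-1})|\le C\,\E\big(\sqrt{\Psi_{t-1}}|D_t|^3+|D_t|^4\,\big|\,\F_{t-1}\big),
\]
and the same bound holds for $\Psi$. Let $\Delta$ be the sum of the right sides over $t$, and let $\Theta=\E\sum\Psi_{t-1}\operatorname{tr}A_t$. Then $\E\Delta\le C(\sqrt{\Lambda\Theta}+\Lambda)$. Also $\Psi_{t-1}\le\E(\Psi_n+\Delta|\F_{t-1})$ and $\sum\operatorname{tr}A_t\le5$, so $\Theta\le5(\Psi_0+2\E\Delta)$. These two inequalities give $\Theta\le C(\Psi_0+\Lambda)$, and thus
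\[
|\nu_1F-\nu_0F|\le\E\Delta\le C\big(\sqrt{\Lambda\,\nu_0F^2}+\Lambda\big).
\]
Take $F=(\nu_1-\nu_0)/(\nu_1+\nu_0)$. The left side is then at least $\nu_0F^2$, so it is at most $C\Lambda$. It is also at least $\Hel(\nu_1,\nu_0)^2$.
\end{proof}

The covariance observed on scale $j$ is $\sigma_j=T_j^{-1}\sum_{-T_j\le t<0}b_j(t)$. On the event $|\sigma_j-I|\le1/100$ put $\nu_j=\E(g_{\sigma_j/2}(\cdot-\eta_{T_j}/\sqrt{T_j})|\F_0)$ and
\[
e_j^2=\Hel(\nu_j,g_{3\sigma_j/2})^2+\cut{\sigma_j-\sigma_{j+1}(-2T_j)} .
\]
Off this event put $e_j=0$. Finally, let
\[
\chi_j=\frac1{T_j}\sum_{u=0}^{T_j-1}\Big|\E\big(g_I(\eta_u/\sqrt{T_j})\,\big|\,\F_0\big)-\frac1{2\pi(1+u/T_j)}\Big| .
\]

\begin{proposition}\label{clt}
We have $\sum_j\E e_j^2<\infty$. Almost surely, $\chi_j\to0$ and $\max_{-2T_j\le t\le0}|\sigma_j(t)-I|\to0$.
\end{proposition}

\begin{proof}
The limit $b$ of the $b_j$ has mean $I$. For $j\ge i$ we have $|b_j-b|\le\sum_{l\ge i}|b_{l+1}-b_l|$, and the mean of this bound tends to $0$ as $i\to\infty$. By the ergodic theorem, the sums of $b_j(t)-I$ over subintervals of $[-3T_j,T_j]$ are therefore uniformly $o(T_j)$, almost surely. This gives the last assertion.

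For $\chi_j$, apply Lemma \ref{lind} conditionally on $\F_0$ with $D_t=d_t^j/\sqrt{T_j}$ for $t\le u$, $Z=\eta_u/\sqrt{T_j}$, $U=(u/T_j)I$ and $V=I/2$, and integrate against $g_{I/2}$. This bounds $\chi_j^2$ by a term of summable expectation (Lemma \ref{mart}) plus
\[
C\,\E\Big(\max_{u\le T_j}\cut{T_j^{-1}{\textstyle\sum_{t=0}^{u-1}}(b_j(t)-I)}\,\Big|\,\F_0\Big).
\]
Both tend to $0$ almost surely, the second by dominated convergence.

For the first assertion we need a variant of the square function estimate for ergodic averages \cite{JOR}:
\begin{equation}\label{sq}
\sum_j\E\Big(1\{|\sigma_j|\le2\}\cut{\sigma_j-\sigma_j(aT_j)}\Big)<\infty\qquad(a\in\Z,\ |a|\le7).
\end{equation}
Let $\phi(x)=\sqrt{1+|x|^2}$. Let $x_a=\sigma_j(-aT_j)$ for $0\le a\le7$, and let $\bar x$ be their mean. Since $\phi$ is $1$-Lipschitz,
\[
\E\Big(\frac18\sum_a\phi(x_a)-\phi(\bar x)\Big)\le\E\phi(\sigma_j)-\E\phi(\sigma_{j+3})+\E|b_{j+3}-b_j| .
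\]
The right side has bounded partial sums. By convexity, the variable on the left is at least $\frac18\big(\phi(x)+\phi(y)-2\phi(\frac{x+y}2)\big)$ for any two $x,y$ among the $x_a$. For $|x|\le2$ this is at least $c\cut{x-y}$, since $\phi$ is locally uniformly convex and the expression increases as $y$ moves away from $x$ along a ray. By stationarity, (\ref{sq}) follows.

The second part of $e_j^2$ is handled by (\ref{sq}) with $a=-2,-3$ and by $\sum\E|b_{j+1}-b_j|<\infty$. For the first part, use Lemma \ref{lind} with $U=\sigma_j$ and $V=\sigma_j/2$, then Lemma \ref{mart} and (\ref{sq}) with $a=1$.
\end{proof}

\section{The renewal equation}\label{ren}

The classical proofs decompose a visit at time $t$ according to the first visit $s$ to the same site, and insert the return probability $\kappa/(2\pi(t-s))$. We prove an averaged form of the resulting equation. As the time $t$ approaches, we follow the heat extension $Y$ of the visited set through smaller and smaller scales. The errors made on the way are absorbed by the growth of a bounded quadratic functional $W$. This device is inspired by the Bellman function method for heat extensions, see \cite{PV}.

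\begin{lemma}\label{step}
Let $f:\R^2\to[0,1]$ be measurable, let $V,V'$ be symmetric matrices within $1/100$ of $I$, and let $Z$ be a random vector. Put $\nu=\E g_{V/2}(\cdot-Z)$, $e^2=\Hel(\nu,g_{3V/2})^2+|V-V'|^2$ and
\begin{align*}
Y&=P_Vf(Z),& W&=P_{V/2}\big((P_{V/2}f)^2\big)(Z),\\
Y'&=P_{2V'}f(0),& W'&=P_{V'}\big((P_{V'}f)^2\big)(0).
\end{align*}
Then $|\E Y-Y'|\le\delta(\E W-W')+Ce^2/\delta$ for $0<\delta\le1$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $h=P_{V/2}f$, $\nu_0=g_{3V/2}$ and $\nu'=g_{2V'-V/2}$. Then $\Hel(\nu',\nu_0)\le Ce$. Let $c$ and $q^2$ be the mean and the variance of $h$ under $\nu_0$. Apply (\ref{hel}) to $h-c$ and to $h^2-c^2$, noting that $|h^2-c^2|\le2|h-c|$. Under both $\nu$ and $\nu'$, the means of $h$ and $h^2$ are then $c$ and $c^2+q^2$, up to errors $O(eq+e^2)$.

We have $\E Y=\nu h$, $Y'=\nu'h$ and $\E W=\nu h^2$. Let $G_1,G_2$ be independent centered Gaussian vectors with covariances $V'$ and $V'-V/2$. Then $W'$ is the second moment of $\E(h(G_1+G_2)|G_1)$. Since $V'\le\frac34(2V'-V/2)$, expansion in Hermite polynomials shows that this conditioning multiplies the variance by at most $3/4$. Hence
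\[
W'\le\tfrac14(\nu'h)^2+\tfrac34\nu'h^2=c^2+\tfrac34q^2+O(eq+e^2).
\]
Therefore $\delta(\E W-W')-|\E Y-Y'|\ge\delta q^2/4-C(eq+e^2)\ge-C'e^2/\delta$.
\end{proof}

Fix a small $\delta\in(0,1/100)$. Let $J_0$ be any integer so large that
\begin{equation}\label{J0}
\sum_{j\ge J_0}\E e_j^2\le\delta^2,\qquad\PP\big(|\sigma_j(-2T_j)-I|>\delta\text{ for some }j\ge J_0\big)\le\delta .
\end{equation}
Given $J\ge J_0$, call the time $s$ \emph{good} if
\[
\chi_j(s)\le\delta\quad\text{and}\quad\max_{s-2T_j\le t\le s}|\sigma_j(t)-I|\le\delta\qquad\text{for all }j\ge J .
\]
This event is in $\F_s$. By Proposition \ref{clt}, it increases to an event of full probability as $J\to\infty$.

Let $n$ run through a \emph{geometric sequence} $\lfloor q^i\rfloor$ with $q>1$, and let $1\le\rho=\rho(n)\le n^{1/4}$. An \emph{admissible family of radius $\rho$} consists, for each $n$, of random functions $0=f_0\le f_1\le\dots\le f_n\le1$ on $\R^2$ such that:
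\begin{itemize}
\item $f_s$ is $\F_s$-measurable, and $f_s=f_{s-1}$ unless $s$ is good;
\item $f_s-f_{s-1}$ is supported within distance $\rho$ of $\eta_s$;
\item $\int(f_t-f_s)\le K(t-s+\rho)$ for $s<t$, with a constant $K$.
\end{itemize}
Put $N=\int f_n$ and $D_n=\frac1n\sum_{s=1}^nP_{T_{J_0}I}f_s(\eta_s)$.

\begin{proposition}\label{renewal}
For every admissible family, almost surely for all large $n$ in the geometric sequence,
\[
\frac{N\log(n/\rho^2)}{2\pi n}\le D_n+C\delta .
\]
If $\rho$ is constant, then also $\frac{N\log n}{2\pi n}\ge D_n-C\delta$. The constant $C$ is absolute.
\end{proposition}

\begin{proof}
Let $f_s=0$ for $s<0$ and $f_s=f_n$ for $s>n$. Let $m=T_k$ be the largest power of $2$ not exceeding $n/\sqrt{\log n}$. Fix $t\in[1,n+m]$. For $j\ge J_0$ put $t_j=t-T_j$ and $V_j=\sigma_j(t_{j+1})$. Call the level $j\le k$ \emph{active} if $|V_i-I|\le\delta$ for all $j\le i\le k$. This event is in $\F_{t_{j+1}}$. For active $j$ define, with $B_j=T_jV_j$,
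\[
Y_j=P_{B_j}f_{t_j}(\eta_{t_j}),\qquad W_j=P_{B_j/2}\big((P_{B_j/2}f_{t_j})^2\big)(\eta_{t_j}),
\]
\[
N_j=\sum_{t_{j+1}<s\le t_j}\int(f_s-f_{s-1})(x)\,\E\big(g_{B_j}(\eta_{t_j}-x)\,\big|\,\F_s\big)\,dx .
\]
For $J_0\le j<k$ let
\[
Z^\pm_{t,j}=1\{j\text{ active}\}\big(\pm(Y_j-Y_{j+1}-N_j)+\delta(W_j-W_{j+1})\big).
\]
Replacing $f_{t_j}$ by $f_{t_{j+1}}$ can only decrease $W_j$. It decreases $Y_j$ by a quantity that has the same conditional mean as $N_j$, given $\F_{t_{j+1}}$. Since $t_j-t_{j+1}=T_j$, Lemma \ref{step}, rescaled by $\sqrt{T_j}$, gives
\begin{equation}\label{sub}
\E(Z^\pm_{t,j}|\F_{t_{j+1}})\ge-C\,e_j(t_{j+1})^2/\delta .
\end{equation}

\emph{Summation over $t$.} The variable $Z^\pm_{t,j}$ is $\F_{t_j}$-measurable and bounded by $C_K(1+\rho/T_j)$. As $t$ runs through a residue class modulo $T_j$, the variables $Z^\pm_{t,j}-\E(Z^\pm_{t,j}|\F_{t_{j+1}})$ are martingale differences. By Burkholder's inequality, their sum over all $t$ and $j$ has $L^8$ norm at most
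\[
C_K\sum_{j<k}\sqrt{nT_j}\,(1+\rho/T_j)=O\big(n(\log n)^{-1/4}\big).
\]
By Borel--Cantelli, this sum is almost surely $o(n)$ along the geometric sequence. Now apply the ergodic theorem to $\sum_{j\ge J_0}e_j(t-2T_j)^2$, and use (\ref{J0}) and (\ref{sub}). We find that $\sum_{t,j}Z^\pm_{t,j}\ge-C\delta n$ for large $n$.

\emph{Summation over $j$.} For fixed $t$, the $Y$ terms and the $W$ terms each telescope to a number in $[-1,1]$. If $J_0$ is active, the $Y$ terms give
\[
Y_{J_0}-Y_k=P_{T_{J_0}I}f_{t_{J_0}}(\eta_{t_{J_0}})+O(\delta)+O(N/m).
\]
By (\ref{J0}) and the ergodic theorem, for large $n$ the level $J_0$ is active for all but $2\delta n$ values of $t$. Let $S$ be the sum of $N_j$ over all $t$ and all active $j<k$. Using both signs, we conclude that
\begin{equation}\label{S}
|S-nD_n|\le C\delta n+CN\sqrt{\log n}.
\end{equation}

\emph{Evaluation of $S$.} On level $j$, the time $s$ contributes for $t=s+u+T_j$, where $0\le u<T_j$. Since $g_{B_j}\le C/T_j$, each level contributes between $0$ and $CN$. Suppose now that $j\ge J$ and $T_j\ge\rho^2/\delta^2$. If $s$ is good, then $j$ is active for all these $t$, because $t_{i+1}\in[s-2T_i,s]$ for $i\ge j$. Moreover, for $|x-\eta_s|\le\rho$,
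\[
T_j\,g_{B_j}(\eta_{s+u}-x)=g_I\big((\eta_{s+u}-\eta_s)/\sqrt{T_j}\big)+O(\delta).
\]
As $\chi_j(s)\le\delta$, such a level contributes
\[
N\Big(\sum_{u=0}^{T_j-1}\frac1{2\pi(T_j+u)}+O(\delta)\Big)=N\Big(\frac{\log2}{2\pi}+O(\delta)\Big).
\]
There are $(1+o(1))\log_2(n/\rho^2)$ such levels. With (\ref{S}) and $D_n\le1$, this gives the first assertion, and in particular $N\log n\le Cn$. If $\rho$ is constant, the number of other levels is bounded, and the second assertion follows.
\end{proof}

\section{Visited points in exceptional time intervals}\label{rare}

We show here that long stretches without good times produce few sites. The local covariance may be degenerate on such stretches, so we need bounds that do not involve it. We use twice that a nondecreasing sequence with $Z_{-1}=0$ satisfies
\begin{equation}\label{garsia}
Z_n^2\le2\sum_{t=0}^n(Z_t-Z_{t-1})(Z_n-Z_{t-1}).
\end{equation}

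For martingales we construct a convex function that rises by $c\log R$ at each newly visited square. The use of the Monge--Amp\`ere equation in martingale estimates goes back to Krylov \cite{Kr}, and the study of its linearization through sections to Caffarelli and Guti\'errez \cite{CG}. Here the right hand side of the equation evolves with the visited set.

\begin{lemma}\label{MA}
Let $X_0,\dots,X_n$ be a martingale in $\R^2$ with $\sum\E(|X_t-X_{t-1}|^2|\F_{t-1})\le R^2$ almost surely, where $R$ is large. The number $Z$ of unit lattice squares that it visits satisfies $\E(Z^2|\F_0)\le C(R^2/\log R)^2$.
\end{lemma}

\begin{proof}
We may suppose that $|X_0|\le2$. Let $B_r$ be the disc of radius $r$ about $0$. Fix a smooth function $0\le\psi\le10^{-4}$, not identically zero, supported inside the unit square. Let $\psi_\Box$ be its translate to the square $\Box$. For a set $A$ of squares contained in $B_{R/2}$, let $v_A$ be the convex solution of
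\[
\det D^2v_A=1-\sum_{\Box\in A}\psi_\Box\ \text{ in }B_R,\qquad v_A=0\ \text{ on }\partial B_R .
\]
The right side is smooth and positive, so a unique such solution exists and is smooth up to the boundary \cite{CNS}. By the comparison principle, $v_A$ increases with $A$, and
\begin{equation}\label{comp}
0\le v_A(x)-\tfrac12(|x|^2-R^2)\le\tfrac12\,10^{-4}R^2 .
\end{equation}
We claim that, for $\Box\notin A$,
\begin{equation}\label{gain}
\int_\Box(v_{A\cup\{\Box\}}-v_A)\ge c\log R .
\end{equation}

Put $v=v_{A\cup\{\Box\}}$, $w=v-v_A\ge0$ and $p=\det D^2v\in[\frac12,1]$. Let $U$ be the cofactor matrix of $D^2v$. It is positive definite and divergence free, and $\operatorname{tr}(UD^2v)=2p$. The inequality of arithmetic and geometric means gives $\operatorname{tr}(UD^2v_A)\ge2\sqrt{p(p+\psi_\Box)}$. Hence $-\operatorname{div}(U\nabla w)\ge\psi_\Box/2$. Let $\phi$ be Lipschitz with compact support in $B_R$. Multiplying by $\phi^2/(w+1)$, integrating by parts and completing the square, we obtain
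\begin{equation}\label{picone}
\int\frac{\psi_\Box\,\phi^2}{w+1}\le2\int U\nabla\phi\cdot\nabla\phi .
\end{equation}

To choose $\phi$, let $h\ge0$ be $v$ minus its tangent plane at a point of $\Box$. Convexity and (\ref{comp}) give $|\nabla v(x)-x|\le R/100$ on $B_{R/2}$. It follows that $h\le R$ on $\Box$ and $h>R^2/10$ on $\partial B_R$. For $t\le R^2/10$, the convex set $S_t=\{h<t\}$ has area $|S_t|\le Ct$. Indeed, by John's theorem it contains an ellipse of area at least $|S_t|/4$. The convex quadratic with Hessian determinant $1/2$ that equals $t$ on the boundary of this ellipse dominates $h$ inside it, and its minimum is at most $t-c|S_t|$.

Let $\phi=F(h)$, where $F$ equals $1$ on $[0,R]$, vanishes on $[R^2/10,\infty)$, and is affine in $\log t$ in between. The coarea formula and the divergence theorem give
\[
\int U\nabla\phi\cdot\nabla\phi=\int F'(t)^2\Big(\int_{S_t}2p\Big)dt\le\frac C{\log R}.
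\]
Now (\ref{picone}) and Cauchy--Schwarz yield (\ref{gain}).

Replace $v_A$ by $\max(v_A,|x|^2-\frac34R^2)$ in $B_R$, and extend it by $|x|^2-\frac34R^2$ outside. The new function is convex on $\R^2$ and agrees with $v_A$ on $B_{R/\sqrt2}$. Let $\tilde v_A(x)$ be its average over the disc of radius $2$ about $x$. Then $\tilde v_A$ is convex, increases with $A$, and lies between $-R^2/2$ and $|x|^2+4$. By (\ref{gain}), adding $\Box$ to $A$ raises $\tilde v_A$ by at least $c\log R$ everywhere on $\Box$.

Let $A_t$ be the set of squares in $B_{R/2}$ visited by time $t$. By Jensen's inequality, $\tilde v_{A_t}(X_t)-c\,(\#A_t)\log R$ is a submartingale. Thus $\E\#A_n\le CR^2/\log R$. Restart this argument whenever $X$ has moved a distance $R/4$ since the last start. By orthogonality of the increments, the expected number of restarts is at most $16$. Hence $\E Z\le CR^2/\log R$. The same bound holds, conditionally on $\F_t$, for the number of squares visited from time $t$ on. Now use (\ref{garsia}).
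\end{proof}

In the reversible case we use the forward--backward decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{LZlem}
In case (R), for large $l$ we have $L_2(l)\le Z+Z'$, where $Z$ and $Z'$ are nonnegative functions of $(\eps_0,\zeta_1,\dots,\zeta_l,\eps_l)$ and
\[
\E(Z^2|\eps_0)\le C(l/\log l)^2,\qquad\E(Z'^2|\eps_l)\le C(l/\log l)^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=(1-4\log(1+|y|)/\log l)_+$, and let $\Phi_t(x)=\phi(\eta_t-x)$ for lattice points $x$. Since the steps are bounded, both the supremum norm and the squared $\ell^2$ norm of $\Phi_t-\Phi_{t-1}$ are at most $C/\log l$. The same holds for $\beta_t=\E(\Phi_{t+1}-\Phi_t|\F_t)$. Put
\[
X_t=\sum_{s=1}^t(\Phi_s-\Phi_{s-1}-\beta_{s-1}),\qquad X'_t=\sum_{s=l-t+1}^l(\Phi_{s-1}-\Phi_s-\beta_s).
\]
Then $X$ is an $\ell^2$-valued martingale. Up to a translation of $x$, the process $X'$ is the same functional of the reversed walk $(\eta_{l-t}-\eta_l,\eps_{l-t})$, which has the law of the original walk. Moreover,
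\[
2(\Phi_t-\Phi_0)+\beta_t-\beta_0=X_t-X'_l+X'_{l-t}.
\]
So every visited $x$ with $|x|\ge l^{1/4}$ satisfies $\max_t|X_t(x)|\ge\frac13$ or $\max_t|X'_t(x)|\ge\frac13$. The other sites number $O(\sqrt l)$.

It therefore suffices to estimate $Z_l$, where $Z_t=\sum_x\max_{s\le t}X_s(x)^2$. Doob's inequality gives $\E(Z_l-Z_{t-1}|\F_t)\le4\E(|X_l|_{\ell^2}^2|\F_t)$. By (\ref{garsia}) and Cauchy--Schwarz,
\[
\E(Z_l^2|\eps_0)\le64\,\E(|X_l|_{\ell^2}^4|\eps_0)\le C(l/\log l)^2 .
\]
\end{proof}

Let $w=1$ in case (R), and let $w=1+\E(|d_1|^2|\F_0)$ in case (M). For a set $\mathcal B$ of times, write $w(\mathcal B)=\sum_{s\in\mathcal B}w(s)$.

\begin{proposition}\label{few}
Fix $0<\beta<1/4$ and let $l=\lfloor n^{\beta/3}\rfloor$. There are $c,C>0$, depending on $\beta$ and on the walk, such that the following holds with probability $1-O(n^{-c})$. For every $\mathcal B\subset[0,n]$, the number of sites visited at times $r$ with $[r,r+2l]\subset\mathcal B$ is at most
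\[
C\,\frac{\sqrt{w(\mathcal B)\,w([0,n])}}{\log n}+n^{1-c}.
\]
\end{proposition}

\begin{proof}
Put $S_t=w([0,t-1])$, and cut time into the intervals $I_i=\{t\ge0:il\le S_t<(i+1)l\}$. Each has at most $l$ elements.

In case (M), fix $\alpha<\alpha'<1/2$ and discard the times $t$ with $|R_t-R_{l\lfloor t/l\rfloor}|>l^{\alpha'}$. A given time is discarded with probability $O(l^{2\alpha-2\alpha'})$. So, with probability $1-O(n^{-c})$, at most $n^{1-c}$ times in $[0,n]$ are discarded. Since $S_{t+1}$ is $\F_t$-measurable, both ends of $I_i$ are stopping times. The conditional variances of $M$ within $I_i$ add up to at most $l$. At the retained times of $I_i$, the walk stays within $l^{\alpha'}$ of two translates of the path of $M$. Let $Z_i\le l$ be the number of sites visited at these times. Lemma \ref{MA}, applied to $l^{-\alpha'}M$ with $R=l^{1/2-\alpha'}$, shows that $Z_i$ has second moment at most $C(l/\log l)^2$, conditionally on the past at the start of $I_i$.

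In case (R) nothing is discarded. By Lemma \ref{LZlem}, $Z_i$ is at most a sum of two variables bounded by $l$. One satisfies the same conditional bound given the past, and the other satisfies it given the future.

In both cases we apply Chebyshev's inequality to the martingale differences of the squares, at $K=2^a\lceil n/l\rceil$ for $a\ge0$. Outside an event of probability $O((l/n)\log^4l)$ this gives
\[
\sum_{i<K}Z_i^2\le CK(l/\log l)^2\qquad\text{for all }K\ge n/l .
\]
Suppose that $r\in I_i$ and $[r,r+2l]\subset\mathcal B$. Then the intervals $[S_s,S_{s+1})$, $s\in\mathcal B$, cover $[(i+1)l,(i+2)l)$. Hence there are at most $w(\mathcal B)/l$ such indices $i$, and all are less than $w([0,n])/l$. Cauchy--Schwarz completes the proof.
\end{proof}

\section{Law of large numbers in the plane}\label{lln}

We can now prove the main result. Let $\mathcal R=\{\eta_t:t\ge0\}\subset\Z^2$.

\begin{theorem}\label{main}
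For every planar RWwIS satisfying (i)--(iii) there is a constant $\theta\in(0,1]$ such that $\#\{x\in\mathcal R:|x|\le r\}/(\pi r^2)\to\theta$ in probability as $r\to\infty$, and
\[
\lim_{n\to\infty}\frac{\log n}{n}L_2(n)=2\pi\theta\sqrt{\det\sigma}
\]
almost surely and in $L^1$. Consequently,
\[
E_2(n)\sim\frac{2\pi\theta\sqrt{\det\sigma}\;n}{\log n},\qquad\gamma(n)\sim\frac{2\pi\theta\sqrt{\det\sigma}}{\log n}.
\]
\end{theorem}

\begin{proof}
In Steps 1--4 we prove slightly more, as Step 5 requires. Fix $A\subset E$ with $\mu(A)>0$, and call $t$ \emph{marked} if $\eps_t\in A$. Only visits at marked times are counted in $L_2(n)$ and in $\mathcal R$. The theorem itself is the case $A=E$.

Let $F$ be the indicator of the union of the cells visited at marked times $t\le0$. Put
\[
\vartheta_j=P_{T_jI}F(0),\qquad\theta_j=\E\vartheta_j,\qquad \Lambda_n=\frac{\kappa L_2(n)\log n}{2\pi n}.
\]
Choose $\delta,J_0,J$ and a geometric sequence as in Section \ref{ren}.

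\emph{Step 1: the lower bound.} Let $f_s$ be the indicator of the cells visited at good marked times in $[1,s]$. This family is admissible with constant radius, and $N\le\kappa L_2(n)$. For fixed $u<s$, we can bound $f_s$ from below by keeping only the times in $[s-u,s]$. By the ergodic theorem, $\liminf D_n\ge\E P_{T_{J_0}I}F_{u,J}(0)$, where $F_{u,J}$ is the indicator of the cells visited at good marked times in $[-u,0]$. As $u,J\to\infty$, the functions $F_{u,J}$ increase to $F$. Proposition \ref{renewal} therefore gives $\liminf\Lambda_n\ge\theta_{J_0}-C\delta$.

\emph{Step 2: the upper bound.} Let $0<\beta<1/4$, $\rho=n^\beta$ and $l=\lfloor n^{\beta/3}\rfloor$. Define indicators $f_s$ as follows. At each good time $s\ge1$, add the cells of those $\eta_r$ for which $r\ge0$ is marked, $s-2l\le r\le s$ and $|\eta_r-\eta_s|\le\rho/2$. This family is admissible. Since $P_{T_{J_0}I}f_s(\eta_s)\le\vartheta_{J_0}(s)$, we have $\limsup D_n\le\theta_{J_0}$.

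Suppose that the cell visited at a marked time $r\in[1,n-2l]$ is not added by time $n$. Then either one of the next $2l$ steps is longer than $l$, or $[r,r+2l]$ contains no good time. The first case occurs for at most $2l^{-1}\sum_{t\le n}|\zeta_t|^2=O(n/l)$ times. The second is covered by Proposition \ref{few} and Borel--Cantelli. Together with Proposition \ref{renewal} and the ergodic theorem, this gives
\[
\limsup\Lambda_n\le\frac{\theta_{J_0}+C\delta}{1-2\beta}+C_\beta\sqrt{\E(w;\ 0\text{ is not good})}.
\]
Letting first $J\to\infty$ and then $\beta\to0$, we get $\limsup\Lambda_n\le\theta_{J_0}+C\delta$.

\emph{Step 3: the limit.} The ratio of the geometric sequence may be taken arbitrarily close to $1$, and $L_2$ is monotone. So both bounds hold along all integers. They hold for every small $\delta$ and every sufficiently large $J_0$. Hence $\theta_j$ converges to some $\theta\in[0,1]$, and $\Lambda_n\to\theta$ almost surely.

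To see that $\theta>0$, repeat Step 1 with discs of a fixed radius $\rho$ in place of cells. If $\rho$ is large, then $\liminf D_n\ge1/2$, while $N\le\pi\rho^2L_2(n)$. It remains to choose $\delta$ with $C\delta<1/4$.

Proposition \ref{few} with $\mathcal B=[0,n]$ gives
\begin{equation}\label{tail}
\PP\big(L_2(n)>Cw([0,n])/\log n\big)=O(n^{-c}).
\end{equation}
The variables $w([0,n])/n$ are uniformly integrable, and $L_2(n)\le n+1$. So $\Lambda_n\to\theta$ in $L^1$. For $A=E$, counting last visits gives $E_2(n)=\sum_{k=0}^n\gamma(k)$. Since $\gamma$ is monotone, its asymptotics follow.

\emph{Step 4: $\theta$ is the density of $\mathcal R$.} Since $\gamma(n)\to0$, the walk is recurrent. The shift to the next return to the origin is thus an invertible map preserving $\PP$. By Poincar\'e's recurrence theorem, a site visited at one marked time is visited at arbitrarily large positive and negative marked times. So $F$ is the indicator of the cells of $\mathcal R$, the function $F(\eta_t+\cdot)$ is $\F_t$-measurable, and $\vartheta_j(t)=P_{T_jI}F(\eta_t)$.

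We may therefore apply (\ref{sub}) with $f_s\equiv F$, $N_j=0$, $t=0$ and any $k>J_0$. Summing over $j$ and using (\ref{J0}), we get
\[
\E\big|\E\big(\vartheta_{J_0}(-T_{J_0})\,\big|\,\F_{-T_k}\big)-\vartheta_k(-T_k)\big|\le C\delta .
\]
Hence $\E\vartheta_k^2\le\E\big(\vartheta_{J_0}(-T_{J_0})\vartheta_k(-T_k)\big)+C\delta$. For fixed $u$ we have $\vartheta_k(u)-\vartheta_k\to0$ in $L^1$. So, in the limit $k\to\infty$, the first factor on the right may be replaced by any of its ergodic averages. By the mean ergodic theorem, the expectation tends to $\theta_{J_0}\theta$. It follows that $\limsup\E\vartheta_k^2\le\theta^2$, that is, $\vartheta_k\to\theta$ in $L^2$.

The functions $G_j(y)=|P_{T_jI}F(\sqrt{T_j}\,y)-\theta|$ are $\F_0$-measurable, bounded and uniformly Lipschitz. Also $\E G_j(\eta_{T_j}/\sqrt{T_j})=\E|\vartheta_j-\theta|\to0$. Since $e_j\to0$ and $\sigma_j\to I$, the conditional law of $\eta_{T_j}/\sqrt{T_j}$ given $\F_0$ tends weakly to the standard Gaussian. Thus $\int G_jg_I\to0$ in probability. Along a subsequence on which this convergence is almost sure, every weak-$*$ limit $F_\infty$ of $F(\sqrt{T_j}\,\cdot)$ satisfies $P_IF_\infty=\theta$, and hence $F_\infty=\theta$. So $F(r\,\cdot)\to\theta$ weakly-$*$ in probability as $r\to\infty$. This gives the density.

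\emph{Step 5: reversible walks with unbounded steps.} We subdivide the long steps, as is customary for electrical networks (cf.\ \cite{Berger}). We use the original coordinates. Let $K(y)=\max(1,|y_1|+|y_2|)$ and $Z=\E K(\zeta_1)^2<\infty$. Regard the law of $(\eps_0,\zeta_1,\eps_1)$ as a symmetric measure on edges $(e,y,e')$. Replace each edge with $K(y)>1$ by a chain of $K(y)$ unit steps through new internal states, using the same chain backwards for $(e',-y,e)$. Give each link $K(y)$ times the measure of the edge. After division by $Z$, this defines a stationary ergodic reversible RWwIS $(\eta',\eps')$ with bounded steps. Its stationary measure satisfies $\mu'\ge\mu/Z$, so we may start it from $\mu$.

From $e\in E$, the new walk chooses an edge with probability biased by $K(y)$. It crosses the chain before returning with probability $1/K(y)$, and the attempt takes mean time $K(y)$. Let $\tau_n$ be the time of the $n$th completed crossing. Then $(\eta'_{\tau_n},\eps'_{\tau_n})$ is the original walk. By Wald's identity, a crossing from $e$ takes mean time $\E(K(\zeta_1)^2|\eps_0=e)$. The ergodic theorem gives $\tau_n/n\to Z$ almost surely and in $L^1$. The invariance principle then shows that $\eta'$ has covariance $\sigma/Z$.

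The sites visited by $\eta$ up to time $n$ are exactly those visited by $\eta'$ in a state from $E$ up to time $\tau_n$. Since $Z\sqrt{\det(\sigma/Z)}=\sqrt{\det\sigma}$, Steps 1--4, applied to $\eta'$ with the original states marked, give the almost sure limit and the density. Finally, apply (\ref{tail}) to $\eta'$ at the times $2^an$, $a\ge0$. It shows that $L_2(n)\le C\tau_n/\log n$ with probability $1-O(n^{-c})$, which gives the convergence in $L^1$.
\end{proof}

\section{Multiplicity of the visits}\label{secmult}

The renewal equation also determines how often the sites are visited. Let $\ell_n(x)=\#\{1\le t\le n:\eta_t=x\}$.

\begin{theorem}\label{mult}
Suppose that the walk satisfies (i)--(iii) and is irreducible. Then $\theta=1$. Let $\mathcal E$ be the exponential law with mean $1/(2\pi\sqrt{\det\sigma})$. Almost surely, the empirical distribution of $\ell_n(x)/\log n$ over the sites $x$ visited by time $n$ converges weakly to $\mathcal E$. Furthermore, $\ell_n(0)/\log n$ converges in distribution to $\mathcal E$.
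\end{theorem}

\begin{proof}
Consider the skew product that shifts the sequence $(\zeta_t,\eps_t)$ and adds $\zeta_1$ to a coordinate $x\in\Z^2$. It preserves the product of $\PP$ and counting measure, and it is conservative by Theorem \ref{main}. We check that it is ergodic.

The section of an invariant set at $x$ is invariant under the shift to the next return to the origin. Approximate it by events depending on finitely many coordinates, and apply high positive and negative powers of that shift. This shows that the section is measurable both with respect to the future and with respect to the past. By the Markov property it has the form $\{\eps_0\in A_x\}$. Irreducibility forces the $A_x$ to be all null or all of full measure. So the skew product is ergodic. In particular $\mathcal R=\Z^2$ and $\theta=1$.

Suppose first that the steps are bounded in case (R). Let $\lambda>0$, $p=\lambda/\log n$ and $U_n=\frac1n\sum_{s=1}^ne^{-p\ell_s(\eta_s)}$. Choose $J$ so that $\PP(0\text{ is good})\ge1-\delta$. Let $\ell^*_s(x)$ count the visits to $x$ at good times in $[1,s]$, and put $f_s=1-e^{-p\ell_s^*(x)}$ on the cell of $x$. This family is admissible with constant radius.

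Apply Hopf's ratio ergodic theorem backwards in time, and then the theorems of Egorov and Birkhoff. For each fixed lattice vector $y$ we get $|\ell^*_s(\eta_s+y)/\ell_s(\eta_s)-1|\le2\delta$ for all but $o(n)$ times $s\le n$. Since $xe^{-x}$ is bounded on $[0,\infty)$, it follows that $D_n=1-U_n+O(\delta)$ and
\[
N=\kappa(e^p-1)\sum_{s\le n\text{ good}}e^{-p\ell_s^*(\eta_s)}=\kappa pn\,(U_n+O(\delta)).
\]
Put $c=2\pi/\kappa$. Since $\delta$ is arbitrary, Proposition \ref{renewal} gives $\lambda U_n/c-(1-U_n)\to0$, that is, $U_n\to c/(c+\lambda)$. Equivalently,
\begin{equation}\label{lap}
\frac{\log n}{cn}\sum_x\big(1-e^{-p\ell_n(x)}\big)=\frac{(e^p-1)\log n}{c}\,U_n\longrightarrow\frac\lambda{c+\lambda}.
\end{equation}
By monotonicity this extends from geometric sequences to all $n$. Since $L_2(n)\sim cn/\log n$, the Laplace transforms of the empirical distributions converge to that of $\mathcal E$.

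For unbounded reversible steps, the subdivided walk $\eta'$ is irreducible too. Let $\ell'$ be its local time at time $\tau_n$. By Hopf's theorem, all but $o(n)$ times up to $\tau_n$ are spent at sites where $|\ell_n/\ell'-1/Z|\le\delta$. So only $o(n/\log n)$ sites with $\ell'\ge\delta\log n$ violate this inequality. The sites with $\ell'<\delta\log n$ form a proportion $O(\delta)$ of those visited. Hence the limit of the empirical distributions, and with it (\ref{lap}), carries over to $\eta$.

Finally, counting the visits to each site in reverse order gives
\[
\E U_n=\frac{e^{-p}}n\sum_{u=0}^{n-1}\E e^{-p\ell_u(0)} .
\]
The terms decrease in $u$, and $\log(Kn)\sim\log n$ for fixed $K$. So $\E e^{-p\ell_n(0)}$ lies between $\E U_{Kn}-1/K-o(1)$ and $\E U_n+o(1)$. It therefore tends to $c/(c+\lambda)$.
\end{proof}

\section{Examples}\label{ex}

For a finite aperiodic chain of internal states and centered steps, (M) is automatic. The planar strong law of \cite{N} thus needs only second moments. With the past as internal state, (M) holds for every lattice martingale with stationary ergodic square integrable differences. It also holds for bounded centered stationary steps with strong mixing coefficients $O(n^{-a})$, $a>1$, since then $\|\E(\zeta_n|\F_0)\|=O(n^{-a/2})$. The next three applications concern random media.

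\begin{corollary}
In each of the following models on $\Z^2$, the number of sites visited up to time $t$ is almost surely asymptotic to $2\pi\sqrt{\det\sigma}\,t/\log t$, where $\sigma$ is the limiting covariance per unit time.
\begin{enumerate}
\item[(a)] The discrete time walk among stationary ergodic nearest neighbor conductances $\omega_e>0$ with $\E\omega_e<\infty$ and $\E\omega_e^{-1}<\infty$.
\item[(b)] The nearest neighbor walk in a stationary ergodic, balanced, uniformly elliptic environment.
\item[(c)] The tagged particle of the symmetric simple exclusion process, in equilibrium at a density in $(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The internal state is the environment seen from the particle. In (a) and (b) it has an ergodic stationary measure equivalent to the law of the environment, and $\sigma$ is nonsingular. See \cite{DFGW,Bis} for (a), where (R) holds, and \cite{Law} for (b), where (M) holds. In a fixed environment the walk is an irreducible Markov chain on $\Z^2$. It is recurrent by Theorem \ref{main}, so $\theta=1$.

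In (c), let the tagged particle attempt jumps at rate one. Write each waiting time between attempts as a sum of two independent Gamma variables of shape $1/2$, and observe the system at the splitting times. One step then consists of half a wait, an attempt, and half a wait. Each of these moves is reversible and their order is symmetric, so (R) holds. No visited site is missed, and $n$ steps take time $(1+o(1))n$. An invariant subset of $\Z^2\times E$ is invariant under both kinds of move, hence trivial by the Hewitt--Savage law. This gives (i) and irreducibility. Assumption (iii) is proved in \cite{KV}.
\end{proof}

The factor $\theta$ is needed in general. For the walk on the infinite cluster of supercritical percolation, $\mathcal R$ is the cluster and $\theta$ is its density.

Some hypothesis like (ii) is needed as well. The next example confirms the suspicion in \cite{N} that countably many states can change the behavior. It also shows that $O(n^\alpha)$ cannot be replaced by $o(\sqrt n)$ in (M).

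\begin{proposition}
For every sequence $a_n\to0$ there is an irreducible RWwIS with bounded steps and countable $E$ that satisfies (i), (iii), the invariance principle and $\|\E(\eta_n|\eps_0)\|=o(\sqrt n)$, and for which almost surely $L_2(n)\ge a_nn$ infinitely often.
\end{proposition}

\begin{proof}
Let the $i$th loop run along the discrete Hilbert curve through a large square and then retrace its steps. If its length is $l_i$, it visits at least $l_i/2$ sites. Any $u$ consecutive steps of it produce a displacement of at most $C\sqrt u$. Put $n_i=8^il_i$, and choose $l_i$ so large that $a_{n_i}\le8^{-i}/2$.

The internal states are a free state and the intermediate stages of the loops. In the free state, the walk starts loop $i\ge1$ with probability $2^{-i-1}/l_i$. Otherwise it makes a step of the simple random walk and remains free. The mean return time to the free state is at most $2$, so the chain is positive recurrent.

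Let $x(\eps)$ be the position within the current loop, with $x=0$ in the free state. Let $\pi_i$ be the stationary mass of loop $i$. Then $\eta_n=M_n+x(\eps_n)-x(\eps_0)$, where $M$ is a martingale with stationary ergodic differences and nonsingular covariance. We have
\[
\|x(\eps_n)-x(\eps_0)\|^2\le C\sum_i\pi_i\min(n,l_i)=o(n).
\]
The return times are i.i.d.\ with finite mean, so $\max_{t\le n}|x(\eps_t)|=o(\sqrt n)$ almost surely. This proves all the assertions except the last.

From the free state, the mean time needed to complete loop $i$ is at most $2^{i+2}l_i$. By Markov's inequality and Borel--Cantelli, loop $i$ is completed by time $n_i$ for all large $i$. Then $L_2(n_i)\ge l_i/2\ge a_{n_i}n_i$.
\end{proof}

\section{Final remarks}\label{fin}

\begin{enumerate}
\item Maxwell and Woodroofe prove the central limit theorem under the weaker condition $\sum n^{-3/2}\|\E(\eta_n|\eps_0)\|<\infty$. Our proof of Proposition \ref{few} uses the power saving in (M). We do not know whether Theorem \ref{main} holds under the series condition alone.

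\item The proof relies on the ergodic theorem and gives no error term. For finite $E$ and finite third moments, the estimates of $E_2(n)$ and of the variance in \cite{N} remain more precise than ours.
\end{enumerate}

\end{document}
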